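\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par\nopagebreak}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
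\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}_{n+1}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coker}{\operatorname{coker}}

\title[A uniform Arakelov gap over ball quotients]{Uniform stability of homogeneous variations of Hodge structure and an Arakelov gap over ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a complex variation of Hodge structure of weight less than $n$ on an $n$-dimensional finite-volume ball quotient either attains the Arakelov bound or misses it by a proportion depending only on $n$ and its rank. This follows from a version of the local rigidity theorem of Weil and Raghunathan that is uniform in the lattice: a variation which is close to a rigid homogeneous one on most of the quotient is homogeneous.
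\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main results}
Let $X=\Gamma\backslash\B^n$ be the quotient of the complex ball by a torsion-free lattice, not necessarily cocompact or arithmetic. Let $\V$ be a polarized complex variation of Hodge structure (VHS) on $X$ of rank $N$ and weight $k$. Its Hodge bundles $E^0,\dots,E^k$ have ranks $h^0,\dots,h^k$, at least two of which are assumed nonzero. Put $\bar p:=\frac1N\sum_p p\,h^p$, and define the \textit{Arakelov ratio}
\begin{equation}\label{eq:ratio}
\alpha(\V):=\frac{\sum_p p\,\deg E^p}{\mu(\Omega^1_X)\,\sum_p(p-\bar p)^2h^p}.
\end{equation}
Degrees and slopes are Chern--Weil integrals for the Hodge metric and the invariant K\"ahler metric. When the monodromy at infinity is unipotent, they are the usual degrees and slopes of the canonical extensions with respect to the log canonical class \cite[\S5]{Kollar}.

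The \textit{Arakelov inequality} states that $\alpha(\V)\le1$. In weight one it reads
\[
\mu(E^1)-\mu(E^0)\le\mu(\Omega_X^1).
\]
Over curves it was proved by Faltings \cite{Faltings} for abelian schemes; see \cite{BCGT} for higher weight. In higher dimension, the basic results are due to Viehweg--Zuo and M\"oller--Viehweg--Zuo. For compact ball quotients they specialize as follows.

\begin{theorem}[{\cite[Theorem 1]{VZ}; \cite[Introduction]{MVZ}}]
Let $A\to X$ be a polarized abelian scheme with generically finite moduli map over a compact ball quotient. Every irreducible nonunitary summand $\V$ of its weight one VHS satisfies $\alpha(\V)\le1$. The family is a Kuga fibre space, up to an \'etale cover, if and only if each such $\V$ satisfies $\alpha(\V)=1$ and its iterated Higgs field has minimal length.
\end{theorem}

The case of equality has been studied further in \cite{CGT,Sharp}. We are concerned with \emph{almost} equality. For a fixed compact $X$, integrality of degrees shows that $1-\alpha(\V)$ is either zero or at least of order $1/\Vol(X)$. The problem is whether there is a gap which does not shrink as the volume grows.

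This is a numerical counterpart of the gap problem of Eyssidieux--Mok \cite{EM95,EM04}. They ask when a compact complex submanifold of a Hermitian locally symmetric space which is almost geodesic at \emph{every} point has to be totally geodesic. A numerical hypothesis only controls an average, and allows the period map to degenerate on a small part of $X$. Over curves this does happen. On a curve of genus $g\ge3$, Hitchin's Higgs bundles $L\oplus L^{-1}$ with $\deg L=g-2$ give variations with $\alpha=1-1/(g-1)$ \cite{Hitchin}.

To describe the extremal variations, put
\[
G:=\SU(n,1),\qquad Z_0:=\tfrac1{n+1}\operatorname{diag}(n,-1,\dots,-1).
\]
Let $W$ be a finite-dimensional complex representation of $G$ on which the eigenvalues of $Z_0$ differ by integers. Translating the eigenspace decomposition by $G$ produces a polarizable VHS on $\B^n$, again denoted by $W$. In this paper $\V$ is called \textit{homogeneous} if its pullback to $\B^n$ is isomorphic to such a $W$. We allow one overall shift of the Hodge indices, but no separate shifts of the summands.

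\begin{bigthm}\label{thm:gap}
For all $n\ge2$ and $N\ge2$ there is $\varepsilon(n,N)>0$ with the following property. If $\V$ is a polarized complex VHS of rank $N$ and weight $k<n$ on a smooth finite-volume ball quotient of dimension $n$, then either $\V$ is homogeneous and $\alpha(\V)=1$, or
\[
\alpha(\V)\le1-\varepsilon(n,N).
\]
\end{bigthm}

In weight one, a uniform gap therefore exists exactly when $n\ge2$. No integral structure on $\V$ is required.

Theorem \ref{thm:gap} rests on a stability theorem valid in every weight. Call $W$ \textit{rigid} if $\End W$ has no summand $\Sym^a\C^{n+1}$ with $a\ge1$. This is the hypothesis under which Raghunathan \cite{Raghunathan} proved $H^1(\Gamma,\End W/\End_GW)=0$ for cocompact $\Gamma$. For irreducible $W$, Weil's criterion \cite{Weil} then gives local rigidity in $\operatorname{SL}(W)$, one lattice at a time; see also \cite{Klingler}.

Suppose that $\V$ and $W$ have the same Hodge numbers, and let $f,f_0$ be their period maps. We say that $\V$ is \textit{$\varepsilon$-close to $W$ at $x\in X$} if there are $g\in G$, with $g(0)$ lying over $x$, and an isometry $\eta$ of the polarization such that
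\[
\sup_{|z|\le1/2}\operatorname{dist}\bigl(\eta f(gz),f_0(z)\bigr)<\varepsilon .
\]

\begin{bigthm}\label{thm:stability}
Let $n\ge2$ and let $W$ be rigid. There is $\varepsilon(W)>0$ with the following property. Let $\V$ be a polarized complex VHS with the Hodge numbers of $W$ on a smooth finite-volume ball quotient $X$ of dimension $n$. If $\V$ is $\varepsilon(W)$-close to $W$ outside a set of volume at most $\varepsilon(W)\Vol(X)$, then its pullback to $\B^n$ is isomorphic to $W$.
\end{bigthm}

\begin{remark}
The constant in Theorem \ref{thm:gap} must depend on $N$. Indeed, the sum of $m$ copies of the standard variation $\C^{n+1}$ and one constant Hodge structure with the Hodge numbers of $\C^{n+1}$ has $\alpha=m/(m+1)$. Our constants come from compactness and are not explicit. We do not know whether Theorem \ref{thm:gap} holds for $k\ge n\ge2$, and we do not treat the problem of Eyssidieux--Mok for submanifolds that are not ball quotients.
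\end{remark}

\subsection{Outline of the proof}
A Bochner identity writes $1-\alpha(\V)$ as the average of a nonnegative function which vanishes only for homogeneous variations. Thus almost equality makes $\V$ close to homogeneous on most of $X$; see Section \ref{sec:period}.

To compare $\V$ with a model $W$, we ask to what order a constant linear map $W\to\V$ can respect the Hodge filtrations. The obstructions are holomorphic Wronskian sections $w_1,w_2,\dots$, and $\V$ is homogeneous if they all vanish. Where $\V$ is close to $W$, the first nonzero Wronskian points almost into a homogeneous bundle described by Kostant's theorem; see Section \ref{sec:wronskian}. This use of Lie algebra cohomology goes back to Se-ashi \cite{Seashi}; see also \cite{HY,DMM}.

Next we lift complex geodesics to the flag bundle of $X$, using flags \emph{normal} to the geodesic. Sections of the bundle just mentioned are log-subharmonic along the resulting leaves. They are never log-harmonic, because no complex hypersurface is tangent to the leaves; see Section \ref{sec:foliation}. Integration along the foliation by \emph{tangent} lifts is the method of Koziarz--Maubon \cite{KM}. Wronskians of a VHS, and tangency of their zero loci to that foliation, are used by Hu--Zhang \cite{HZ} to count totally geodesic submanifolds. The normal foliation is not transversely holomorphic, which allows a local argument in place of Ratner's theorem.

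In Section \ref{sec:integral} we regularize the leafwise Laplacian of the logarithm of the first nonzero Wronskian. The result has nonpositive average, is bounded below everywhere, and exceeds a positive constant where $\V$ is close to $W$. These properties are incompatible if the exceptional set is small. The theorems are deduced in Section \ref{sec:proofs}.

\tableofcontents

\section{Period maps and the Arakelov defect}\label{sec:period}
From now on $n\ge2$, and $\Gamma$ is replaced by its inverse image in $G$. We set up a compact space of period maps, prove the Bochner identity, and recall the Higgs cohomology of homogeneous variations.

\subsection{Geometric and Hodge-theoretic preliminaries}
Let $e_0,\dots,e_n$ be an orthonormal basis of $\C^{n+1}$ with $e_0$ negative, and let $E_{ij}$ be the matrix sending $e_j$ to $e_i$. Let $K\subset G$ be the stabilizer of $0=[e_0]\in\B^n$, and $T\subset K$ the diagonal torus. We use the K\"ahler form $-i\partial\bar\partial\log(1-|z|^2)$ and the invariant Laplacian $\Delta$ which equals $\sum_i\partial_i\bar\partial_i$ at $0$. Haar measure on $G$ is normalized to project to the volume measure $dv$ of $\B^n$. On $K$ and on $\Gamma\backslash G$ we use probability measures. Write $\Omega:=\Omega^1_{\B^n}$ and $B':=\{|z|<1/2\}$.

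For a Hermitian holomorphic bundle, let $\Lambda$ be the trace of the curvature with respect to the K\"ahler metric. A holomorphic section $s\not\equiv0$ satisfies
\begin{equation}\label{eq:basic}
\Delta|s|^2=|\nabla s|^2-\langle\Lambda s,s\rangle,
\qquad
\Delta\log|s|^2\ge-\|\Lambda\|,
\end{equation}
the second relation holding in the sense of distributions. On $\Omega$ we have $\Lambda=n+1$. We normalize the degree to be the average of $\tr\Lambda$ over $X$; this does not affect \eqref{eq:ratio}.

Fix Hodge numbers $h^0,\dots,h^k$ and a Hermitian space $(V,Q)$ of the corresponding signature, and put $H:=\operatorname U(V,Q)$. The period domain consists of the orthogonal decompositions $V=\bigoplus E^p$ with $\dim E^p=h^p$ and $(-1)^pQ>0$ on $E^p$. It is open in the manifold of flags $F^p=\bigoplus_{q\ge p}E^q$. A \textit{period map} is a holomorphic map $f$ from $\B^n$ to this domain with $\partial_iF^p\subset F^{p-1}$. No equivariance is assumed in this definition.

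The trivial connection splits as $d=\nabla+\theta+\theta^*$. Here $\nabla$ is the Chern connection of the Hodge metric on $\bigoplus E^p$, and $\theta$ is the holomorphic Higgs field. The Hermitian one-form $\psi:=\theta+\theta^*$ is $\nabla$-coclosed. In a unitary frame of the tangent bundle, we have $[\theta_i,\theta_j]=0$, and the curvature of $\nabla$ has components $[\theta_j^*,\theta_i]$. Put
\[
M:=\sum_i[\theta_i^*,\theta_i],\qquad Z:=\sum_p(p-\bar p)\operatorname{id}_{E^p}.
\]

Period maps are uniformly Lipschitz, by the Schwarz lemma of Griffiths--Schmid \cite[\S9]{GS}. Hence
\[
\sM:=\{\text{period maps}\}/H,
\]
with the topology of locally uniform convergence, is compact and metrizable. We use the same letter for a period map and its class. The group $G$ acts continuously on $\sM$ by $f\mapsto f\circ g$. A VHS on $X$ gives a period map whose class is fixed by $\Gamma$, and hence a $G$-invariant probability measure
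\begin{equation}\label{eq:measure}
\nu_\V:=(\Gamma g\mapsto f\circ g)_*\,dg
\end{equation}
on $\sM$. Homogeneous period maps are fixed points of $G$. By compactness and the identity theorem, the condition of being $\varepsilon$-close to $W$ at $0$ defines a basis of $K$-invariant neighborhoods of $f_0$ in $\sM$.

\subsection{The Bochner identity}
The proof of the next lemma is deferred to Appendix \ref{appendix}.

\begin{lemma}\label{lem:homogeneous}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] A period map is homogeneous if and only if $\nabla\theta=0$ and $M=(n+1)Z$ everywhere.
\item[\textup{(ii)}] Let $f_0$ be homogeneous. If an element of $\operatorname{GL}(V)$ carries the Hodge decomposition of $f_0$ to that of $f$ at every point, then $f=f_0$ in $\sM$.
\end{enumerate}
In particular, $\sM$ has finitely many homogeneous points, and each is determined by the isomorphism class of its representation.
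\end{lemma}

\begin{proposition}\label{prop:bochner}
Let $\mathfrak d(f)$ be the value of $|\nabla\theta|^2+|M-(n+1)Z|^2$ at $0$. Then $\mathfrak d$ is continuous on $\sM$, and every VHS on $X$ satisfies
\[
\int_{\sM}\mathfrak d\,d\nu_\V=(n+1)^2|Z|^2\bigl(1-\alpha(\V)\bigr).
\]
Thus $\alpha(\V)\le1$, with equality exactly when $\V$ is homogeneous.
\end{proposition}

\begin{proof}
Since $\sum_j\tr([M,\theta_j]\theta_j^*)=-|M|^2$, formula \eqref{eq:basic} gives
\[
\Delta|\theta|^2=|\nabla\theta|^2-(n+1)|\theta|^2+|M|^2 .
\]
From $[Z,\theta]=-\theta$ we get $\tr(MZ)=|\theta|^2$. Therefore
\[
|\nabla\theta|^2+|M-(n+1)Z|^2=\Delta|\theta|^2+(n+1)^2|Z|^2-(n+1)\tr(MZ).
\]
All derivatives of $\theta$ are bounded, since $\sM$ is compact. So $\Delta|\theta|^2$ has average zero by the Stokes theorem for complete manifolds \cite{Gaffney}. The average of $\tr(MZ)$ is $\sum_pp\deg E^p=(n+1)|Z|^2\alpha(\V)$.
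\end{proof}

\subsection{Higgs cohomology of homogeneous variations}
Let $W,W'$ be homogeneous, with the same Hodge numbers. Decompose the representation $\Hom(W,W')$ as $\Hom_G(W,W')\oplus\cH'$, where $\cH'$ is the sum of the nontrivial summands. Its Hodge degree is the eigenvalue of $Z_0$. By Lemma \ref{lem:homogeneous}, a vector $s\in\Gr^p\cH'$ satisfies
\[
|\theta s|^2-|\theta^*s|^2=(n+1)p\,|s|^2 .
\]
A vector killed by $\theta$ and $\theta^*$ is $G$-invariant. It follows that
\begin{equation}\label{eq:injective}
\theta:\Gr^p\cH'\longrightarrow\Omega\otimes\Gr^{p-1}\cH'
\quad\text{is injective for }p\ge0 .
\end{equation}

Let $\mathcal F$ be the manifold of flags $U_0\subset\dots\subset U_n=\C^{n+1}$, with $\dim U_i=i+1$, and let $o$ be the flag of the basis $e_0,\dots,e_n$. The orbit $G\cdot o=G/T$ is open in $\mathcal F$, and
\[
\pi:G/T\longrightarrow\B^n,\qquad U_\bullet\longmapsto U_0,
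\]
is the flag bundle of the ball. For $a=(a_0,\dots,a_n)\in\mathbb Z^{n+1}$ put
\[
\OO(a):=\bigotimes_i(U_i/U_{i-1})^{-a_i}.
\]
If $a_1\ge\dots\ge a_n$, then $\cB(a):=\pi_*\OO(a)$ is an irreducible homogeneous bundle on $\B^n$, by the Borel--Weil theorem.

\begin{definition}
A homogeneous bundle is \textit{admissible} if it is a direct sum of bundles $\cB(a)$ with $a_0\ge a_n$ and $a_1>a_n$.
\end{definition}

Homogeneous quotients of admissible bundles are admissible.

\begin{lemma}\label{lem:kostant}
Let $W=W'$ be rigid. Then the first cohomology bundle of the Higgs complex $(\Omega^\bullet\otimes\Gr\cH',\theta\wedge)$ is admissible.
\end{lemma}

\begin{proof}
An irreducible summand of $\cH'$ has the form $H^0(\mathcal F,\OO(\lambda))$ with $\lambda_0\ge\dots\ge\lambda_n$ and $\lambda_0>\lambda_n$. By Kostant's theorem \cite[Theorem 5.14]{Kostant} (see \cite{Zucker} for its Hodge-theoretic form), the first cohomology of its Higgs complex is
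\[
\cB(\lambda_1-1,\ \lambda_0+1,\ \lambda_2,\dots,\lambda_n).
\]
As $n\ge2$, this is admissible unless $\lambda_1=\lambda_n$. In that case the summand is dual to a positive symmetric power of $\C^{n+1}$. This is excluded, because $\End W$ is self-dual and $W$ is rigid.
\end{proof}

\section{The Wronskian sections}\label{sec:wronskian}
Until the end of Section \ref{sec:integral}, we fix a rigid $W$ with period map $f_0\in\sM$, and put
\[
\fz:=\End_GW,\qquad m:=\dim\fz .
\]
We construct the Wronskians, show that their vanishing forces homogeneity, and determine the limiting direction of the first nonzero one. Constants denoted by $C$ depend only on $W$.

\subsection{Construction}
Given a period map $f$, let $\cH$ be the trivial bundle with fiber $\Hom(W,V)$. We filter it using $f_0$ on the source and $f$ on the target. Thus $F^0\cH$ consists of the maps respecting the two Hodge filtrations. In this section $F^p$ means $F^p\cH$, so $F^{k+1}=0$. Put $\cQ:=\cH/F^0$.

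A vector $\varphi\in\Hom(W,V)$ defines a holomorphic section $\bar\varphi$ of $\cQ$. For $j\ge1$, set
\[
\cK_j|_z:=\{\varphi\mid\text{the $j$-jet of $\bar\varphi$ at $z$ is zero}\},
\]
and set $\cK_j:=F^j$ for $j\le0$.

Let $j\ge1$, and let $s$ be a local holomorphic section of $\cH$ with values in $\cK_{j-1}$. In a holomorphic frame of $\cQ$ we have $\bigl(\partial^\gamma\overline{s(z)}\bigr)(z)=0$ for all $z$ and all multi-indices with $|\gamma|\le j-1$. Differentiating in $z$ gives
\begin{equation}\label{eq:differentiate}
\bigl(\partial_i\partial^\gamma\overline{s(z)}\bigr)(z)
=-\bigl(\partial^\gamma\overline{\partial_is(z)}\bigr)(z)
\qquad(|\gamma|\le j-1).
\end{equation}
This has three consequences.
\begin{itemize}
\item The derivatives $\partial_is$ take values in $\cK_{j-2}$. For $j=1$ this is Griffiths transversality.
\item We have $s(z)\in\cK_j$ if and only if $\partial_is(z)\in\cK_{j-1}$ for all $i$.
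\item By induction, $F^j\subset\cK_j$.
\end{itemize}
Taking jets therefore defines holomorphic bundle maps
\[
\delta_j:F^0/F^j\longrightarrow\cJ_j,
\qquad
\cJ_1:=\Omega\otimes\Gr^{-1}\cH,\qquad\cJ_j:=J^j\cQ\quad(j\ge2),
\]
with pointwise kernel $\cK_j/F^j$. Note that $\delta_1=-\theta$. For $f=f_0$, induction and \eqref{eq:injective} give
\begin{equation}\label{eq:model-kernel}
\cK_j=\fz\oplus F^j\qquad(j\ge1).
\end{equation}
Hence at $f_0$ the map $\delta_j$ has rank $r_j:=\rk(F^0/F^j)-m$.

\begin{definition}
The \textit{$j$-th Wronskian} of $f$ is the holomorphic section
\[
w_j(f):=\textstyle\bigwedge^{r_j+1}\delta_j
\quad\text{of}\quad
\cE_j:=\Hom\bigl(\bigwedge^{r_j+1}(F^0/F^j),\ \bigwedge^{r_j+1}\cJ_j\bigr).
\]
The \textit{order} of $f$ is the least $j\le k+2$ with $w_j(f)\not\equiv0$. It is $\infty$ if there is no such $j$.
\end{definition}

Symmetrized covariant derivatives identify $J^j\cQ$ smoothly with $\bigoplus_{l\le j}\Sym^l\Omega\otimes\cQ$. The Hodge metrics and the K\"ahler metric thus give a metric on $\cE_j$.

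For $(g,\eta)\in G\times H$, the map $\varphi\mapsto\eta\varphi g^{-1}$ identifies all these data for $f$ with those for $\eta\circ f\circ g^{-1}$. So the order is constant on $G$-orbits in $\sM$. By compactness of $\sM$, the norm of $w_j$ and the curvature of $\cE_j$ are bounded uniformly in $f$. Applying \eqref{eq:basic} to the section $(w_j,\sqrt\tau)$ of $\cE_j\oplus\OO$, we obtain, for $f$ of order $j<\infty$,
\begin{equation}\label{eq:quasi}
|w_j|\le C,\qquad\Delta\log(|w_j|^2+\tau)\ge-C\quad(\tau\ge0).
\end{equation}

\subsection{Vanishing of all Wronskians}

\begin{proposition}\label{prop:infinite}
There is a neighborhood $\mathscr U_\infty$ of $f_0$ in $\sM$ with the following property. If the period map $f$ of a VHS on $X$ has order $\infty$, and some translate $f\circ g$ lies in $\mathscr U_\infty$, then $f=f_0$ in $\sM$.
\end{proposition}

\begin{proof}
After conjugating $\Gamma$ and composing with an element of $H$, we may assume that the map $f$ is close to $f_0$ near $0$.

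\step1{A constant space of filtered maps.}
Near $0$ we have $\rk\delta_j\ge r_j$ by semicontinuity, and $\rk\delta_j\le r_j$ by hypothesis. So $\cK_{k+2}\subset\cK_{k+1}$ are subbundles of the same rank $m$, and they coincide. Derivatives of sections of $\cK_{k+2}$ lie in $\cK_{k+1}$. Hence this bundle is a constant subspace $U\subset\Hom(W,V)$.

By the identity theorem, $U$ is the space of all $\varphi$ with $\bar\varphi\equiv0$. It is therefore preserved by $\Gamma$. If $\mathscr U_\infty$ is small, $U$ is close to $\fz$. Then $U$ contains an invertible element, and $U\cap F^1=0$ at the origin.

\step2{The maps can be chosen of Hodge degree zero.}
We use the standard argument for the theorem of the fixed part. Let $\varpi$ generate $\bigwedge^mU$, and view it as a flat section of the VHS $\bigwedge^m\cH$. The one-form $d\log|\varpi|^2$ is bounded and descends to $X$. Since $\nabla\varpi=-\psi\varpi$ and $\psi$ is coclosed, the Riemannian Laplacian of $\log|\varpi|^2$ equals
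\[
4\sum_b\left(\frac{|\psi_b\varpi|^2}{|\varpi|^2}-\frac{\langle\psi_b\varpi,\varpi\rangle^2}{|\varpi|^4}\right),
\]
where $b$ runs over a real orthonormal frame. This function is bounded and nonnegative, and its integral is zero \cite{Gaffney}.

So $\varpi$ is an eigenvector of every $\psi_b$, hence of every $\theta_i$ and $\theta_i^*$. These operators are nilpotent, so $\theta\varpi=\theta^*\varpi=\nabla\varpi=0$. Each Hodge component of $\varpi$ is therefore flat.

Since $U\subset F^0$, the component $\varpi_0$ of degree zero is, at every point, the wedge of the degree zero components of a basis of $U$. It is nonzero at the origin. Thus $\varpi_0$ defines a constant subspace of $\Hom(W,V)$ whose elements have Hodge degree zero everywhere. This subspace contains the degree zero component, at the origin, of an invertible filtered map. That component is invertible, and Lemma \ref{lem:homogeneous}(ii) applies.
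\end{proof}

\subsection{The first nonzero Wronskian}
Let period maps $f_i$ converge to $f_0$. Choose a holomorphic splitting of the filtration of $\cH$ for $f_0$. For large $i$, it gives holomorphic automorphisms of $\cH$ near $\overline{B'}$ which tend to the identity and carry the filtration for $f_0$ to the filtration for $f_i$. We use them to identify the bundles $F^0/F^j$, $\cJ_j$ and $\cE_j$ of $f_i$ with those of $f_0$. The metrics and the maps $\delta_j$ then converge smoothly on $\overline{B'}$.

\begin{proposition}\label{prop:direction}
For each $j\le k+2$, the bundle $\cE_j$ of $f_0$ has an admissible homogeneous subbundle $\cS_j$, preserved by the stabilizer of $f_0$ in $H$, with the following property. If $f_i\to f_0$ and every $f_i$ has order $j$, then
\[
\operatorname{dist}\bigl(w_j(f_i),\cS_j\bigr)=o\bigl(|w_j(f_i)|\bigr)
\]
uniformly on $B'$.
\end{proposition}

\begin{proof}
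Superscripts $i$ and $0$ refer to $f_i$ and $f_0$. All estimates are pointwise and uniform on $B'$.

\step1{Reduction to a Schur complement.}
Using \eqref{eq:model-kernel}, write
\[
F^0/F^j=\fz\oplus\mathcal A,\qquad\cJ_j=\delta_j^0(\mathcal A)\oplus\mathcal C,
\]
and identify $\mathcal C$ with $\coker\delta_j^0$. For large $i$ and $\varphi\in\fz$, there is a unique $\varphi_i\in\varphi+\mathcal A$ with $\delta_j^i(\varphi_i)\in\mathcal C$. Put $\sigma_i(\varphi):=\delta_j^i(\varphi_i)$, so that $\sigma_i\to0$.

Up to automorphisms of source and target tending to the identity, $\delta^i_j$ is the direct sum of $\delta_j^0|_{\mathcal A}$ and $\sigma_i$. Hence
\begin{equation}\label{eq:schur}
w_j(f_i)=\iota(\sigma_i)+o(|\sigma_i|).
\end{equation}
Here $\iota:\Hom(\fz,\coker\delta_j^0)\to\cE_j$ is the canonical injection $\sigma\mapsto(\bigwedge^{r_j}\delta_j^0)\wedge\sigma$.

\step2{The cocycle condition.}
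Consider $f_0$, or $f_i$ with $i$ large. For $1\le l<j$, the map $\delta_l$ has constant rank $r_l$ near $\overline{B'}$. So the $\cK_l$ with $l<j$ are subbundles, and $\cK_l^i\to\cK_l^0$. Put $\cG^l:=\cK_l/\cK_{l+1}$ for $l\le j-2$. Differentiation induces bundle maps
\[
\beta:\cK_{j-1}/F^j\longrightarrow\Omega\otimes\cG^{j-2},
\qquad
\vartheta:\cG^{j-2}\longrightarrow\Omega\otimes\cG^{j-3}.
\]
Since $d^2=0$, we have $\vartheta\wedge\beta=0$.

The derivatives of order $j-1$ embed $\cG^{j-2}$ in $\Sym^{j-1}\Omega\otimes\cQ$. Combining this embedding with symmetrization and a change of sign gives a map $b:\Omega\otimes\cG^{j-2}\to\cJ_j$. By \eqref{eq:differentiate},
\begin{equation}\label{eq:symbol}
\delta_j(\varphi')=b\,\beta(\varphi'),\qquad
|\beta(\varphi')|\le C|\delta_j(\varphi')|
\qquad(\varphi'\in\cK_{j-1}/F^j).
\end{equation}

For $f_0$, formula \eqref{eq:model-kernel} shows that $\cG^l=\Gr^l\cH'$, that $\vartheta=\theta$, and that the image of $\beta$ is $\theta(\Gr^{j-1}\cH')$. Let $\mathcal Z\subset\Omega\otimes\Gr^{j-2}\cH'$ be the bundle of Higgs cocycles, and let $\cS'$ be the image of $b^0(\mathcal Z)$ in $\coker\delta_j^0$. By \eqref{eq:symbol}, coboundaries map to zero. So $\cS'$ is a quotient of the first Higgs cohomology, and it is admissible by Lemma \ref{lem:kostant}. We set
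\[
\cS_j:=\iota\bigl(\Hom(\fz,\cS')\bigr)\simeq(\cS')^{\oplus m}.
\]
This definition involves no choices, so $\cS_j$ is preserved by the stabilizer of $f_0$.

\step3{The estimate.}
Let $\varphi\in\fz$ be a unit vector. If $j\ge2$, truncating the jet $\delta^i_j(\varphi_i)$ gives $\delta_{j-1}^i(\varphi_i)=O(|\sigma_i|)$. The maps $\delta_{j-1}^i$ converge with constant rank. Hence there is $\varphi_i'\in\cK^i_{j-1}/F^j$ with $\varphi_i'-\varphi_i=O(|\sigma_i|)$. If $j=1$, take $\varphi_i':=\varphi_i$. In both cases
\begin{equation}\label{eq:corrected}
\delta_j^i(\varphi_i')=\sigma_i(\varphi)+\delta_j^0(\varphi_i'-\varphi_i)+o(|\sigma_i|).
\end{equation}

By \eqref{eq:symbol}, the vector $\beta^i(\varphi_i')$ is $O(|\sigma_i|)$. It is killed by $\vartheta^i\wedge$, and these operators converge to $\theta\wedge$, which has constant rank. So this vector lies within $o(|\sigma_i|)$ of $\mathcal Z$. Applying $b^i$ and using \eqref{eq:corrected}, we see that the class of $\sigma_i(\varphi)$ in $\coker\delta_j^0$ lies within $o(|\sigma_i|)$ of $\cS'$. Now apply \eqref{eq:schur}.
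\end{proof}

\section{Hypersurfaces and the normal foliation}\label{sec:foliation}
This section is local and does not involve $\Gamma$. We prove that sections of admissible bundles are log-subharmonic, but not log-harmonic, along a foliation of $G/T$.

For $|t|<1$, let $o_t:=\exp(tE_{n0})\,o$ be the flag of the basis $e_0+te_n,e_1,\dots,e_n$. The holomorphic discs $t\mapsto g\,o_t$ are the projections of the cosets $g\,\SU(1,1)$, where $\SU(1,1)$ acts on the span of $e_0$ and $e_n$. They are the leaves of a real-analytic foliation of $G/T$, which we call the \textit{normal foliation}. Its leafwise Laplacian is
\[
(\cL\Phi)(g\,o):=\partial_t\bar\partial_t\Phi(g\,o_t)\big|_{t=0}.
\]
On $G$, this is a sum of squares of left-invariant vector fields. It is therefore formally self-adjoint for Haar measure.

\begin{proposition}\label{prop:no-invariant}
No nonempty locally closed smooth complex hypersurface of $G/T$ is everywhere tangent to the normal foliation.
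\end{proposition}

\begin{proof}
Suppose that $Y$ is such a hypersurface. We may take it small and connected, with defining function $y$.

\step1{Polarizing the tangency condition.}
For $\zeta=U_\bullet=g\,o$, the matrix $gE_{0n}g^{-1}$ spans the line $\Hom(\C^{n+1}/U_{n-1},U_0)\subset\fsl$. Choose a local holomorphic generator $A(\zeta)$ of this line. Its adjoint $A(\zeta)^\dagger$ for the Hermitian form of $\C^{n+1}$ is a multiple of $gE_{n0}g^{-1}$. So the vector field on $\mathcal F$ defined by $A(\zeta)^\dagger$ spans the tangent line of the leaf at $\zeta$.

The function $(\zeta,\zeta')\mapsto\bigl(A(\zeta')^\dagger y\bigr)(\zeta)$ on $Y\times Y$ is holomorphic in $\zeta$ and antiholomorphic in $\zeta'$. It vanishes on the diagonal, hence identically. Thus every $A(\zeta')^\dagger$ belongs to the complex Lie subalgebra of $\fsl$ formed by the vector fields tangent to $Y$.

This subalgebra is proper, since $\mathcal F$ is homogeneous. For $n\ge2$, the algebra $\fsl$ has no subalgebra of codimension one. Hence two linearly independent linear forms on $\fsl$ vanish on all $A(\zeta')$ with $\zeta'\in Y$.

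\step2{The two remaining cases.}
The map $\zeta\mapsto[A(\zeta)]$ is the restriction of the fibration of $\mathcal F$ over the variety $\mathcal I\subset\PP(\fsl)$ of pairs $U_0\subset U_{n-1}$. By Step 1, $Y$ is open in the inverse image of an irreducible divisor $D\subset\mathcal I$ contained in two distinct hyperplane sections. Hyperplane sections have bidegree $(1,1)$ in $\operatorname{Pic}\mathcal I=\mathbb Z^2$, and effective divisors have nonnegative bidegrees. So $D$ has bidegree $(1,0)$ or $(0,1)$.

In the first case $D=\{U_0\subset\Pi\}$ for a hyperplane $\Pi\subset\C^{n+1}$. Tangency at $g\,o$ means that $ge_n\in\Pi$. As $g\,o$ varies in $Y$ with $U_0$ fixed, the vectors $ge_n$ span $U_0^\perp$. Thus $\Pi=\C^{n+1}$, which is absurd.

In the second case $D=\{v\in U_{n-1}\}$ for a vector $v\ne0$. Tangency at $g\,o$ means that the $e_0$-coordinate of $g^{-1}v$ vanishes, that is, $v\perp U_0$. Since $D$ surjects onto $\PP^n$, the set $\pi(Y)$ has interior points. Hence $v=0$, again a contradiction.
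\end{proof}

Let $\cS$ be an admissible bundle with an invariant metric, and choose an orthogonal decomposition $\cS=\bigoplus_l\cB(a^l)$. Evaluation is a surjection
\[
\ev:\pi^*\cS\longrightarrow\bigoplus_l\OO(a^l),
\]
and we give its target the quotient metric. At $o$ its kernel is $\mathfrak n\cdot\cS|_0$, where $\mathfrak n$ is the nilradical of the Borel subalgebra of $\operatorname{Lie}(K)_\C$ fixing $o$. In particular, $|\ev(\cdot)|$ is unchanged by unitary automorphisms of $\cS$ commuting with $G$.

\begin{proposition}\label{prop:subharmonic}
Let $s\not\equiv0$ be a holomorphic section of $\cS$ over a ball $B''\subset\B^n$, and put $\Phi:=\log|\ev(s)|^2$. Then
\[
\int_G\Phi\,\cL(\chi\circ\pi)\,dg>0
\]
for every nonzero $\chi\in C_c^\infty(B'')$ with $\chi\ge0$.
\end{proposition}

\begin{proof}
Write $\ev(s)=(s_l)$. On the leaf $t\mapsto g\,o_t$, the bundle $\OO(a)$ has a holomorphic frame of squared norm $(1-|t|^2)^{-(a_0-a_n)}$. Since $a^l_0\ge a^l_n$, every $\log|s_l|^2$ is subharmonic or identically $-\infty$ on each plaque. The same then holds for $\Phi$. Thus $\cL\Phi$ is a nonnegative measure.

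Suppose that this measure vanishes over some small ball. There $\Phi$ is harmonic on almost every plaque. On such a plaque the functions $|s_l|^2e^{-\Phi}$ are subharmonic and have sum $1$, so they are harmonic. By the minimum principle, each $s_l$ is either identically zero or nowhere zero on it.

Choose $l$ with $s_l\not\equiv0$. Since $a_1^l>a_n^l$, the bundle $\OO(a^l)$ is nontrivial on the compact fibers of $\pi$. So the zero set of $s_l$ meets every fiber. By Proposition \ref{prop:no-invariant}, it is transverse to the foliation at some smooth point over our small ball. Then $s_l$ has an isolated zero on every nearby plaque, a contradiction.
\end{proof}

\section{An integral inequality}\label{sec:integral}
Fix $j\le k+2$, and write $w$, $\cE$, $\cS$ for $w_j$, $\cE_j$, $\cS_j$. Proposition \ref{prop:subharmonic} cannot be applied to $w(f)$ itself, because $\ev$ is defined only on the model bundle $\cS$. We first rewrite the integral in that proposition in a form which makes sense for every $f$. We then show that it has nonpositive average over $X$ and is uniformly positive near $f_0$.

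\subsection{The functional}
Put $v_0:=\partial/\partial z_n\in T_0\B^n$. For $0\ne\xi\in\cS|_0$ and a Hermitian form $P$ on $T_0\B^n$, define
\[
\Psi_0(\xi)(P):=\int_K\log\frac{|\ev(\xi)(\kappa o)|^2}{|\xi|^2}\;P(\kappa v_0,\kappa v_0)\,d\kappa .
\]
If holomorphic sections on a connected manifold converge to a nonzero section, the logarithms of their norms converge in $L^1_{\rm loc}$. Hence $\Psi_0$ is a continuous function of the line $\C\xi$, with values in the dual of the space of Hermitian forms.

For $\chi\in C_c^\infty(\B^n)$ and $g\in G$, let $\chi_g$ be the complex Hessian of $\chi\circ g$ at $0$. Then $\cL(\chi\circ\pi)(g\kappa o)=\chi_g(\kappa v_0,\kappa v_0)$, and its mean over $\kappa\in K$ is $\frac1n\Delta\chi(g0)$. In the situation of Proposition \ref{prop:subharmonic}, integrating first over $K$ gives
\begin{equation}\label{eq:rewrite}
\int_G\Phi\,\cL(\chi\circ\pi)\,dg
=\frac1n\int\log|s|^2\,\Delta\chi\,dv
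+\int_G\Psi_0\bigl(g^{-1}s(g0)\bigr)(\chi_g)\,dg .
\end{equation}

Let $\sP$ be the space of pairs $(f,\ell)$ modulo $H$, where $f$ is a period map and $\ell$ is a line in the fiber at $0$ of its bundle $\cE$. This space is compact and metrizable. The pairs $(f_0,\ell)$ with $\ell\subset\cS|_0$ form a closed subset. The function $\Psi_0$ is well defined on it, because the stabilizer of $f_0$ in $H$ commutes with $G$.

By Tietze's theorem, $\Psi_0$ extends to a continuous function $\Psi$ on $\sP$. \emph{We choose the extension to vanish over a neighborhood of every homogeneous point of $\sM$ other than $f_0$.} Put $\Psi(f):=\Psi\bigl(f,\C\,w(f)(0)\bigr)$ if $w(f)(0)\ne0$, and $\Psi(f):=0$ otherwise. This is a bounded Borel function on $\sM$.

For $f$ of order $j$ and $\chi$ smooth with support in $\overline{B'}$, define
\begin{equation}\label{eq:functional}
I_\chi(f):=\frac1n\int\log|w(f)|^2\,\Delta\chi\,dv+\int_G\Psi(f\circ g)(\chi_g)\,dg .
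\end{equation}
By \eqref{eq:quasi},
\begin{equation}\label{eq:lower}
I_\chi(f)\ge-C\|\chi\|_{C^2}\qquad\text{if }\chi\ge0 .
\end{equation}
Fix a smooth function $\chi_*$ on $\B^n$ which is positive on $B'$ and zero elsewhere, and put $I:=I_{\chi_*}$.

\begin{proposition}\label{prop:average}
If the period map $f$ of a VHS $\V$ on $X$ has order $j$, then
\[
\int_{\sM}I\,d\nu_\V\le0 .
\]
\end{proposition}

\begin{proof}
For $\tau>0$, define $I^\tau$ by replacing $|w|^2$ with $|w|^2+\tau$ in \eqref{eq:functional}. The functions $\log(|w(\cdot)(0)|^2+\tau)$ and $\Psi$ are bounded on $\sM$, and $\nu_\V$ is $G$-invariant. Moreover
\[
\int\Delta\chi_*\,dv=0,\qquad\int_G(\chi_*)_g\,dg=0 .
\]
Indeed, both integrands arise from a compactly supported function on the unimodular group $G$ by applying left-invariant differential operators without constant term. Fubini's theorem gives $\int I^\tau d\nu_\V=0$. By \eqref{eq:quasi} we have $I^\tau\ge-C$, and $I^\tau\to I$ pointwise as $\tau\to0$. The claim follows from Fatou's lemma.
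\end{proof}

\subsection{Positivity near the model}
We need the following normal family lemma, in the spirit of \cite{Fujimoto}. It is proved in Appendix \ref{appendix}.

\begin{lemma}\label{lem:normal}
Let $u_i:B'\to\C^d$ be holomorphic maps, none identically zero, such that the measures $\Delta\log|u_i|^2$ have bounded mass on each compact set. Let $B''\Subset B'$ be a concentric ball. After passing to a subsequence, there are nowhere vanishing holomorphic functions $\phi_i$ on $B''$ such that $\phi_iu_i$ converges locally uniformly to a map which is not identically zero.
\end{lemma}

\begin{proposition}\label{prop:positive}
There are $c>0$ and an open neighborhood $\mathscr U_j$ of $f_0$ in $\sM$ such that $I(f)\ge c$ for every $f\in\mathscr U_j$ of order $j$.
\end{proposition}

\begin{proof}
Otherwise there are period maps $f_i\to f_0$ of order $j$ with $I(f_i)\le1/i$.

\step1{Compactly supported test functions.}
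Let $\chi\in C_c^\infty(B')$ be nonnegative and nonzero. We claim that every subsequence has a further subsequence along which $I_\chi(f_i)$ converges to a positive number.

Since $\Psi$ is bounded, the integrals $\int\chi_*\Delta\log|w(f_i)|^2$ are bounded above. By \eqref{eq:quasi}, the measures $\Delta\log|w(f_i)|^2$ then have bounded mass on compact subsets of $B'$. Identify the bundles as before Proposition \ref{prop:direction}, and trivialize $\cE$ holomorphically. Passing to the Euclidean norm changes $\log|w(f_i)|^2$ by a uniformly bounded function, so the mass bound persists.

By Lemma \ref{lem:normal}, along a subsequence $\phi_iw(f_i)\to s\not\equiv0$ on a ball $B''$ containing the support of $\chi$. By Proposition \ref{prop:direction}, $s$ is a section of $\cS$.

The functions $\log|\phi_i|^2$ are pluriharmonic. So the first term of $I_\chi(f_i)$ converges to the first term on the right of \eqref{eq:rewrite}. If $g0\in B''$ and $s(g0)\ne0$, then
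\[
\Psi(f_i\circ g)\longrightarrow\Psi_0\bigl(g^{-1}s(g0)\bigr).
\]
The second terms therefore converge by dominated convergence. The claim follows from \eqref{eq:rewrite} and Proposition \ref{prop:subharmonic}.

\step2{The boundary layer.}
Choose a nonzero $\chi_1\in C_c^\infty(B')$ with $0\le\chi_1\le\chi_*$. Pass to a subsequence with $I_{\chi_1}(f_i)\to c_1>0$.

The function $\chi_*$ vanishes to infinite order on $\partial B'$. Using a cutoff near $\partial B'$, we can therefore write $\chi_*=\chi_1+\chi_2+\chi_3$, where $\chi_2,\chi_3\ge0$, the support of $\chi_2$ is compact in $B'$, and $\|\chi_3\|_{C^2}$ is as small as we like. By \eqref{eq:lower}, we may arrange that $I_{\chi_3}(f_i)\ge-c_1/2$ for all $i$. Along a further subsequence, $I_{\chi_2}(f_i)$ has a nonnegative limit. Then $\liminf I(f_i)\ge c_1/2$, a contradiction.
\end{proof}

Nonisomorphic homogeneous variations can have the same Hodge numbers. For Theorem \ref{thm:gap} we therefore also need an estimate near the other models.

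\begin{lemma}\label{lem:other}
Let $j=1$, and let $f'\ne f_0$ be a homogeneous point of $\sM$. For every $\epsilon>0$, all $f$ of order $1$ sufficiently close to $f'$ satisfy $I(f)\ge-\epsilon$.
\end{lemma}

\begin{proof}
The point $f'$ is fixed by $G$, and $(\chi_*)_g$ vanishes for $g$ outside a compact set. By our choice of $\Psi$, the second term in \eqref{eq:functional} is therefore zero near $f'$.

For $f'$, Lemma \ref{lem:homogeneous}(i) gives $\Lambda=(n+1)p$ on $\Gr^p\cH$. So $\Lambda=0$ on $\Gr^0\cH$ and on $\Omega\otimes\Gr^{-1}\cH$, hence on $\cE_1$. For $f$ near $f'$, the operator $\Lambda$ of $\cE_1$ is thus uniformly small on $B'$. Now apply \eqref{eq:basic} to the first term.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:stability}}
Let $\mathscr U$ be the intersection of $\mathscr U_\infty,\mathscr U_1,\dots,\mathscr U_{k+2}$. Choose $c,C>0$ such that, for each $j\le k+2$, the corresponding functional satisfies $I\ge-C$ on all maps of order $j$, and $I\ge c$ on those in $\mathscr U$. Take $\varepsilon$ so small that $\varepsilon$-closeness at $0$ implies membership of $\mathscr U$, and that $c(1-\varepsilon)>C\varepsilon$.

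The hypothesis gives $\nu_\V(\mathscr U)\ge1-\varepsilon$. If the period map of $\V$ had finite order, Proposition \ref{prop:average} would yield
\[
0\ge\int_\sM I\,d\nu_\V\ge c(1-\varepsilon)-C\varepsilon>0 .
\]
So its order is $\infty$, and Proposition \ref{prop:infinite} concludes the proof.\qed

\subsection{Proof of Theorem \ref{thm:gap}}
There are finitely many choices of Hodge numbers. If the theorem fails, there are variations $\V_i$ on ball quotients $X_i$, all with the same Hodge numbers and of weight $k<n$, such that $\alpha(\V_i)<1$ and $\alpha(\V_i)\to1$.

\step1{The limit is supported on rigid models.}
After passing to a subsequence, the measures $\nu_{\V_i}$ of \eqref{eq:measure} converge weakly to a $G$-invariant probability measure $\nu$ on $\sM$. By Proposition \ref{prop:bochner}, $\mathfrak d$ vanishes on the support of $\nu$. This support is $G$-invariant, so Lemma \ref{lem:homogeneous} shows that it is a finite set of homogeneous points.

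Each such point $W$ is rigid. Indeed, the eigenvalues of $Z_0$ on $\End W$ are integers in $[-k,k]$. On $\Sym^a\C^{n+1}$ its extreme eigenvalues are $-a/(n+1)$ and $an/(n+1)$. If this representation occurred in $\End W$ with $a\ge1$, then $n+1$ would divide $a$, and so $k\ge n$.

\step2{Only one model occurs.}
Choose $W$ in the support with $\dim\End_GW$ maximal, and form the Wronskians with respect to $W$. Put $t:=\nu(\{W\})>0$. Suppose that infinitely many $\V_i$ have order $1$. Along them, Proposition \ref{prop:positive}, Lemma \ref{lem:other} and \eqref{eq:lower} give
\[
\liminf_i\int_\sM I\,d\nu_{\V_i}\ge ct>0 .
\]
This contradicts Proposition \ref{prop:average}. So $w_1\equiv0$ for $\V_i$ when $i$ is large.

This is a closed condition on $\sM$. It therefore holds at every $W'$ in the support of $\nu$. For $W'$, the kernel of $\delta_1$ is $\Hom_G(W,W')$, by \eqref{eq:injective}. Hence
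\[
\dim\Hom_G(W,W')\ge\dim\End_GW\ge\dim\End_GW'.
\]
Let $m_\lambda$ and $m'_\lambda$ be the multiplicities of the irreducible representations in $W$ and $W'$. The last inequalities give $\sum_\lambda(m_\lambda-m'_\lambda)^2\le0$. Thus $W'\simeq W$, and $\nu$ is the Dirac mass at $W$.

\step3{Conclusion.}
For large $i$, the variation $\V_i$ satisfies the hypothesis of Theorem \ref{thm:stability}. It is therefore homogeneous, and $\alpha(\V_i)=1$ by Proposition \ref{prop:bochner}. This contradicts the choice of $\V_i$.\qed

\appendix
\renewcommand{\thesection}{\Roman{section}}
\section{Proofs of Lemmata \ref{lem:homogeneous} and \ref{lem:normal}}\label{appendix}

\begin{proof}[Proof of Lemma \ref{lem:homogeneous}]
(i) For a homogeneous period map, the operators $\theta_i$, $\theta_i^*$ and $Z$ at the origin are the images of $E_{i0}$, $E_{0i}$ and $Z_0$. Since $\sum_i[E_{0i},E_{i0}]=(n+1)Z_0$, we get $M=(n+1)Z$. The tensor $\nabla\theta$ at the origin is $K$-invariant and has nonzero weight under $Z_0$, so it vanishes.

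Conversely, assume that $\nabla\theta=0$ and $M=(n+1)Z$. The curvature of $\Omega\otimes\End V$ kills $\theta$, which means
\[
[[\theta_j^*,\theta_i],\theta_l]=-\delta_{ij}\theta_l-\delta_{jl}\theta_i .
\]
The matrices $E_{i0}$ and $E_{0j}$ satisfy the same relations. Together with $[\theta_i,\theta_j]=0$ and the adjoint relations, this says that $\psi$ at the origin is a homomorphism of Lie triple systems from $\mathfrak p=T_0\B^n$ to $\operatorname{Lie}H$.

Extend it to $\operatorname{Lie}G=[\mathfrak p,\mathfrak p]\oplus\mathfrak p$ by $\psi([x,x']):=[\psi x,\psi x']$. To see that this is well defined, suppose that $\sum[x_b,x_b']=0$. Then the skew-Hermitian operator $R:=\sum[\psi x_b,\psi x'_b]$ commutes with $\psi(\mathfrak p)$. Hence $\tr R^2=0$ and $R=0$. We obtain a representation $G\to H$ in which $Z_0$ acts as $M/(n+1)=Z$.

Finally, $\psi$ is parallel. So $\nabla$-parallel transport along the geodesic $\exp(tx)\,0$ is given by $\exp(t\psi x)$. This transport preserves the Hodge decomposition, and $f$ is the homogeneous period map of our representation.

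(ii) Let $L\in\operatorname{GL}(V)$ be the given element, and write $Q(L\cdot,L\cdot)=Q(R\,\cdot,\cdot)$. The operator $R$ preserves the Hodge decomposition of $f_0$ at every point. So it commutes with all $G$-conjugates of $Z_0$, hence with $G$. It is positive and self-adjoint for the Hodge metric. Its square root is a real polynomial in $R$, and $LR^{-1/2}$ is an element of $H$ carrying $f_0$ to $f$.

The last assertion follows, since $G$ has finitely many representations of dimension $N$ up to isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
The functions $v_i:=\log|u_i|^2$ are plurisubharmonic, and the positive currents $i\partial\bar\partial v_i$ have locally bounded mass. Choose concentric balls $B''\Subset B_1\Subset B_2\Subset B'$. Let $p_i$ be the Newtonian potential of the restriction to $B_2$ of the Euclidean Riesz measure of $v_i$. The $p_i$ are bounded in $L^1(B_2)$, and $v_i-p_i$ is harmonic on $B_2$ for the Euclidean metric.

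The forms $\partial\bar\partial(v_i-p_i)$ have harmonic coefficients and are bounded as distributions. So they are bounded, with all derivatives, near $\overline{B_1}$. By the $\partial\bar\partial$-lemma with estimates on a ball, there are uniformly bounded real functions $q_i$ on $B''$ such that $v_i-p_i-q_i$ is pluriharmonic. Write this function as $-\log|\phi_i|^2$, with $\phi_i$ holomorphic and nowhere zero.

The plurisubharmonic functions $\log|\phi_iu_i|^2=p_i+q_i$ are bounded in $L^1(B'')$, hence locally uniformly bounded above. By Montel's theorem, a subsequence of $\phi_iu_i$ converges. The $L^1$ bound prevents the limit from being identically zero.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{BCGT} O. Biquard, B. Collier, O. Garc\'ia-Prada and D. Toledo, \emph{Arakelov--Milnor inequalities and maximal variations of Hodge structure}, Compos. Math. \textbf{159} (2023).
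\bibitem{CGT} M. Costantini, D. Greb and C. Tamborini, \emph{Arakelov inequalities and characterization of totally geodesic ball quotients in $\mathcal A_g$}, arXiv:2609.37023.
\bibitem{DMM} B. Doubrov, Y. Machida and T. Morimoto, \emph{Extrinsic geometry and linear differential equations}, SIGMA \textbf{17} (2021).
\bibitem{EM95} P. Eyssidieux and N. Mok, \emph{Characterization of certain holomorphic geodesic cycles on Hermitian locally symmetric manifolds of the noncompact type}, in Modern Methods in Complex Analysis, Ann. of Math. Stud. \textbf{137}, 1995.
\bibitem{EM04} P. Eyssidieux and N. Mok, \emph{On the validity or failure of gap rigidity for certain pairs of bounded symmetric domains}, Asian J. Math. \textbf{8} (2004), 773--794.
\bibitem{Faltings} G. Faltings, \emph{Arakelov's theorem for abelian varieties}, Invent. Math. \textbf{73} (1983).
\bibitem{Fujimoto} H. Fujimoto, \emph{On families of meromorphic maps into the complex projective space}, Nagoya Math. J. \textbf{54} (1974).
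\bibitem{Gaffney} M. Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. \textbf{60} (1954).
\bibitem{GS} P. Griffiths and W. Schmid, \emph{Locally homogeneous complex manifolds}, Acta Math. \textbf{123} (1969).
\bibitem{Hitchin} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).
\bibitem{HZ} T. Hu and R. Zhang, \emph{Quantitative finiteness for maximal complex totally geodesic submanifolds of non-arithmetic ball quotients}, arXiv:2611.03514.
\bibitem{HY} J.-M. Hwang and K. Yamaguchi, \emph{Characterization of Hermitian symmetric spaces by fundamental forms}, Duke Math. J. \textbf{120} (2003).
\bibitem{Klingler} B. Klingler, \emph{Local rigidity for complex hyperbolic lattices and Hodge theory}, Invent. Math. \textbf{184} (2011).
\bibitem{Kollar} J. Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, in Algebraic Geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10}, 1987.
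\bibitem{Kostant} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961).
\bibitem{KM} V. Koziarz and J. Maubon, \emph{Maximal representations of uniform complex hyperbolic lattices}, Ann. of Math. \textbf{185} (2017).
\bibitem{MVZ} M. M\"oller, E. Viehweg and K. Zuo, \emph{Stability of Hodge bundles and a numerical characterization of Shimura varieties}, J. Differential Geom. \textbf{92} (2012).
\bibitem{Raghunathan} M. S. Raghunathan, \emph{On the first cohomology of discrete subgroups of semi-simple Lie groups}, Amer. J. Math. \textbf{87} (1965).
\bibitem{Seashi} Y. Se-ashi, \emph{On differential invariants of integrable finite type linear differential equations}, Hokkaido Math. J. \textbf{17} (1988).
\bibitem{Sharp} \emph{Sharp Arakelov type inequalities and ball uniformization}, preprint, arXiv:2612.26052.
\bibitem{VZ} E. Viehweg and K. Zuo, \emph{Arakelov inequalities and the uniformization of certain rigid Shimura varieties}, J. Differential Geom. \textbf{77} (2007).
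\bibitem{Weil} A. Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. \textbf{80} (1964).
\bibitem{Zucker} S. Zucker, \emph{Locally homogeneous variations of Hodge structure}, Enseign. Math. \textbf{27} (1981).
\end{thebibliography}
\end{document}
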